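# Rotating black holes with torsion: autoparallels and superintegrability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study autoparallel motion around the Kerr–(anti-)de Sitter black holes with torsion of Poincaré gauge gravity, and in an off-shell class containing them. We require neither spherical symmetry nor vanishing Riemann–Cartan curvature. We show that there are no bound timelike orbits, apart from an explicit family at zero cosmological constant that comes to rest. The remaining motion is maximally superintegrable: it has seven independent analytic constants of motion and is Hamiltonian for a suitable symplectic form. For a non-negative cosmological constant it is analytically equivalent to free motion and carries ten Poincaré or de Sitter charges. In the asymptotically flat case we find all Schwarzschild orbits and all equatorial Kerr orbits in closed form, and we prove that any non-zero spin obstructs a general solution by quadratures.

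## I. Introduction

Geodesic motion around a rotating black hole is tractable because it has four commuting constants of motion [1]. In gravitational theories with torsion [2] there is a second natural family of curves, the autoparallels, and isometries no longer give conserved quantities along them.

Earlier work has treated hidden symmetries for totally antisymmetric torsion [3], where autoparallels are geodesics. For general torsion, a modified Killing equation produces conserved quantities [4, 5]. The strongest black hole result we know is due to Boos [6]. He found four autoparallel Killing vectors for a class of static, spherically symmetric geometries with vanishing Riemann–Cartan curvature, including Baekler's Schwarzschild solution with torsion [7]. These reduce the motion to a coupled first-order system, which is the sense in which Ref. [6] calls it completely integrable. That paper asks whether the structure survives rotation, and leaves open whether bound orbits exist.

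Here we answer both questions and remove the restriction on the curvature. We obtain seven constants of motion instead of four, for every spin and every sign of the cosmological constant. We also determine how far the asymptotically flat problem can be solved explicitly.

The geometries are known. The rotating solution is that of Baekler, Gürses, Hehl and McCrea [8], and we use Obukhov's Kerr–Schild description of it [9]; see also Fröb [10]. The idea of obtaining constants of motion from asymptotic data comes from scattering theory [11–14]. Our contribution is two monotonicity laws that control every orbit in the strong field, the resulting global integrability theorem, and the results on explicit solvability.

Section II fixes our terminology and Sec. III describes the black holes. Section IV contains the main result and its proof, followed by the explicit orbits and the obstruction to quadratures. We conclude in Sec. V. One estimate is deferred to Appendix A.

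## II. Poincaré gauge gravity

### A. Particle motion

We use signature $(-+++)$ and $G=c=1$. The connection $\nabla$ is metric, with torsion $T_{\mu\nu}{}^\rho=\Gamma^\rho{}_{\mu\nu}-\Gamma^\rho{}_{\nu\mu}$. An autoparallel satisfies

$$\dot x^\alpha\nabla_\alpha\dot x^\mu=0,\qquad g_{\mu\nu}\dot x^\mu\dot x^\nu=-m^2, \tag{1}$$

where the dot denotes $d/d\tau$ and $m$ is constant. A vector with $\nabla_{(\mu}K_{\nu)}=0$ is an *autoparallel Killing vector*, and $K_\mu\dot x^\mu$ is then conserved [4, 5].

We study autoparallels as geometric objects. Minimally coupled structureless matter follows metric geodesics instead [15].

### B. Notions of integrability

Future-directed timelike vectors form an eight-dimensional phase space, so there are at most seven independent constants of motion. In a stationary spacetime we call the motion *maximally superintegrable* if seven exist globally and six of them are invariant under time translations. The last requirement excludes the trivial choice of initial data at a fixed time. Kerr geodesics do not have this property, since generic bound geodesics wind densely around three-tori.

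We call an orbit *bound* if, modulo time translations, it stays in a compact subset of phase space for all future times.

## III. Exact black hole solutions

### A. Stationary and axisymmetric ansatz

We start from the metric of constant curvature $\lambda$ in outgoing spheroidal coordinates [9, 16],

$$\hat g=-\frac{\Delta_0}{\Sigma}\varpi^2-2\varpi\,dr+\frac{\Sigma}{\Delta_\theta}d\theta^2+\frac{\Delta_\theta\sin^2\theta}{\Sigma}\left[(r^2+a^2)d\varphi-a\,du\right]^2, \tag{2}$$

where

$$\varpi=du-a\sin^2\theta\,d\varphi,\qquad \Sigma=r^2+a^2\cos^2\theta,$$

$$\Delta_0=(r^2+a^2)(1-\lambda r^2),\qquad \Delta_\theta=1+\lambda a^2\cos^2\theta .$$

We assume $1+\lambda a^2>0$, and $\varphi$ has period $2\pi/(1+\lambda a^2)$. Hats refer to this background, whose metric is also used for dot products and for lowering indices below. The vector $k=\partial_r$ is null and future directed, with $k_\mu dx^\mu=-\varpi$.

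For a function $U$, set $A^\mu{}_\nu=\delta^\mu_\nu+Uk^\mu k_\nu$ and define

$$g_{\mu\nu}=\hat g_{\mu\nu}+2Uk_\mu k_\nu,\qquad \nabla=A^{-1}\circ\hat\nabla\circ A. \tag{3}$$

Since $g(X,Y)=\hat g(AX,AY)$, this connection is metric. Its torsion is $T_{\mu\nu}{}^\rho=2\hat\nabla_{[\mu}(Uk_{\nu]}k^\rho)$. Its curvature is conjugate under $A$ to that of the background, and so vanishes only for $\lambda=0$. We write

$$\Delta=\Sigma g^{rr}=\Delta_0-2\Sigma U .$$

### B. Off-shell considerations

Our main result holds on $r>r_0>0$ under three conditions.

* **(H1)** $U>0$ for $r\ge r_0$. The function $rU$ is real analytic in $(1/r,\cos\theta)$ on $[0,1/r_0]\times[-1,1]$, and equals a constant $M$ at $1/r=0$.
* **(H2)** $\Delta\le0$ at $r=r_0$.
* **(H3)** If $\lambda>0$, there is an $r_c\ge r_0$ with $\lambda(r_c^2+a^2)<1$ such that $\Delta<0$ for $r>r_c$.

No field equations are involved, and $U$ is otherwise a free function of two variables.

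### C. Going on-shell

The choice

$$U=\frac{Mr}{\Sigma},\qquad \Delta=(r^2+a^2)(1-\lambda r^2)-2Mr \tag{4}$$

gives the Kerr–(anti-)de Sitter metric. Obukhov [9] shows that (3) and (4) solve the vacuum equations of quadratic Poincaré gauge gravity. In his notation, the conditions on the couplings of the parity-even theory are

$$2a_1+a_2=0,\qquad a_0+a_1=2\ell_\rho^2\lambda(b_4+b_6),\qquad 3a_0\lambda=\lambda_0 .$$

Every black hole in this family satisfies our conditions, with $r_0=r_+$ the outer black hole horizon. Only (H3) needs checking. For $\lambda>0$ the roots of $\Delta$ are $0\le r_-\le r_+\le r_c$ and $-(r_-+r_++r_c)$. Their squares sum to $2(1-\lambda a^2)/\lambda$, and this sum exceeds $2r_c^2$. Hence $\lambda(r_c^2+a^2)<1$.

This torsion is regular on the past black hole horizon, and we use this time orientation to match Ref. [6]. Reversing time and the sense of rotation gives a solution that is regular on the future horizon. Our statements apply to it with past and future exchanged.

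### D. Autoparallel Killing vectors

For $\lambda=0$, introduce the unit vector $\mathbf n$ with polar angles $(\theta,\varphi)$, the vector $\mathbf a=a\hat{\mathbf z}$, and

$$T=u+r,\qquad \mathbf x=r\,\mathbf n+\mathbf n\times\mathbf a. \tag{5}$$

Then $\hat g=-dT^2+d\mathbf x^2$ and $k=(1,\mathbf n)$. By (3), the Kerr–Schild frame [9, 10]

$$e_\alpha=A^{-1}\partial_\alpha=\partial_\alpha-Uk_\alpha k \tag{6}$$

is parallel, for arbitrary $U$. It therefore consists of four autoparallel Killing vectors. They also commute under the bracket $[X,Y]+T(X,Y)=\nabla_XY-\nabla_YX$ used in Ref. [6].

For $a=0$ and $U=[1-f(r)]/2$, these are the vectors of Ref. [6]. For example, in Schwarzschild time

$$e_0=\frac{1+f}{2f}\,\partial_t+\frac{1-f}{2}\,\partial_r .$$

Thus the "translation invariance" found there extends at once to the Kerr solution. The ordinary Lie brackets of the $e_\alpha$ do not vanish, so the associated constants are not in involution for the canonical Poisson bracket.

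## IV. Autoparallel dynamics and superintegrability

### A. Equations of motion and main result

Define $P=A\dot x$ and $\kappa=-k\cdot P$. Equation (1) becomes

$$\dot x=P+U\kappa\,k,\qquad \hat\nabla_{\dot x}P=0,\qquad P\cdot P=-m^2. \tag{7}$$

An autoparallel is thus a background geodesic motion with an added drift along $k$. For timelike orbits $\kappa>0$.

Inverting (2) and using $P_r=-\kappa$, the mass shell reads

$$\Delta_0\kappa^2+2\kappa S+\mathcal Q+m^2\Sigma=0, \tag{8}$$

$$S=(r^2+a^2)P_u+aP_\varphi,\qquad \mathcal Q=\Delta_\theta P_\theta^2+\frac{(P_\varphi+a\sin^2\theta\,P_u)^2}{\Delta_\theta\sin^2\theta}\ge0 .$$

Eliminating $S$ from $\dot r=-(\Delta_0\kappa+S)/\Sigma+U\kappa$ gives

$$\dot r=\frac{m^2\Sigma+\mathcal Q-\Delta\kappa^2}{2\kappa\Sigma}. \tag{9}$$

By (H2), $\dot r>0$ at $r_0$ for timelike orbits. They can therefore never leave $r>r_0$ towards the future. Null orbits have $\dot r\ge0$ there. The same conclusion then follows from Nagumo's theorem [17], by which a region is forward invariant if the vector field nowhere points out of its smooth boundary.

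For $\lambda=0$ the Cartesian components $P^\alpha=(E,\mathbf P)$ are the four constants generated by (6). We write $p=|\mathbf P|$, $\hat{\mathbf p}=\mathbf P/p$ and $\varepsilon=E/p\ge1$.

Let $\mathcal P$ be the space of future-directed timelike vectors over $r>r_0$. For $\lambda=0$ we remove from it the closed set $\mathbf P=-p\,\mathbf n$, which has codimension two.

> **Main result.** Assume (H1)–(H3).
>
> **(i)** For $\lambda\ne0$, no timelike autoparallel is bound. For $\lambda=0$, the bound ones are exactly those with $\mathbf P=-p\,\mathbf n$ and $p>0$. Each of these is static or tends to a static world line.
>
> **(ii)** For every $\lambda$, the motion on $\mathcal P$ is maximally superintegrable. There is an analytic submersion $I$ from $\mathcal P$ to a seven-dimensional manifold whose level sets are single orbits, and time translations change only one of its seven components. The flow is Hamiltonian, with $\mathcal H=-m^2/2$, for an analytic symplectic form invariant under $\partial_u$ and $\partial_\varphi$. It has four stationary constants in involution that are independent almost everywhere.
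>
> **(iii)** For $\lambda\ge0$, there is an analytic diffeomorphism $W$ from $\mathcal P$ onto an open subset of the phase space of Minkowski or de Sitter space. It maps autoparallels to geodesics, preserves $\tau$ and $m$, and commutes with $\partial_u$ and $\partial_\varphi$. Autoparallels therefore carry ten conserved charges obeying the Poincaré or de Sitter algebra.
>
> For $\lambda=0$, statement (i) and the maps $I$ and $W$ extend to null autoparallels.

We prove this in Secs. IV B–IV E.

### B. Vanishing cosmological constant

Here (7) reads

$$\dot T=E+U\kappa,\qquad \dot{\mathbf x}=\mathbf P+U\kappa\,\mathbf n,\qquad \kappa=E-\mathbf P\cdot\mathbf n. \tag{10}$$

The right-hand sides are bounded, so orbits exist for all future $\tau$. Let $\mathbf P_\perp$ be the part of $\mathbf P$ orthogonal to $\mathbf n$. Differentiating (5) gives $\mathbf P_\perp=r\dot{\mathbf n}-(\mathbf a\cdot\mathbf n)\,\mathbf n\times\dot{\mathbf n}$ for the orthogonal part. Solving this and taking the parallel part as well, we find

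$$\Sigma\,\dot{\mathbf n}=r\,\mathbf P_\perp+(\mathbf a\cdot\mathbf n)\,\mathbf n\times\mathbf P,\qquad \dot r+a\sin^2\theta\,\dot\varphi=\mathbf P\cdot\mathbf n+U\kappa. \tag{11}$$

The angle $\chi$ between $\mathbf n$ and $\mathbf P$ therefore obeys our first monotonicity law,

$$\boxed{\ \dot\chi=-\frac{pr}{\Sigma}\sin\chi\ } \tag{12}$$

in which $U$ does not appear.

*The exceptional orbits.* If $\mathbf P=-p\,\mathbf n$, then $\mathbf n$ is constant and

$$\dot r=-p+U(E+p).$$

For $p=0$ this is positive, and the orbit escapes. For $p>0$ it is negative at large $r$. The monotone function $r(\tau)$ is then bounded and converges to a point where $U=p/(E+p)$, at which $\dot{\mathbf x}=0$.

*All other orbits.* Let $p>0$ and $\chi<\pi$. Since $r\le|\mathbf x|\le C(1+\tau)$, we have $\int^\infty(r/\Sigma)\,d\tau=\infty$, and (12) forces $\chi\to0$. Write $\mathbf x=x_\parallel\hat{\mathbf p}+\mathbf b$ with $\mathbf b\perp\mathbf P$. Eventually

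$$\dot x_\parallel=p+U\kappa\cos\chi\ge p,$$

so the orbit escapes. This proves (i) for $\lambda=0$. Moreover, $U\Sigma/r$ is bounded, so

$$|\dot{\mathbf b}|=U\kappa\sin\chi\le-C\dot\chi ,$$

and $\mathbf b$ has a finite limit.

*Coordinates at infinity.* Put $s=1/x_\parallel$. Applying the implicit function theorem to

$$\hat{\mathbf p}+s\mathbf b=(rs)\,\mathbf n+s\,\mathbf n\times\mathbf a$$

shows that $\mathbf n=\hat{\mathbf p}+O(s)$ and $rs=1+O(s)$ are analytic in $(s,\mathbf b,\hat{\mathbf p})$ at $s=0$. Hence

$$U\kappa\,k=M(E-p)\,s\,(1,\hat{\mathbf p})+O(s^2).$$

We remove this long-range term by a logarithmic subtraction of Dollard type [12],

$$Y^\alpha=x^\alpha-M(\varepsilon-1)\ln(x_\parallel/r_0)\,(1,\hat{\mathbf p})^\alpha ,$$

so that $\dot Y^\alpha=P^\alpha+O(s^2)$. Define

$$\beta=\left(P^\alpha,\ \mathbf b,\ EY_\parallel-pY^0\right),\qquad \sigma_0=Y_\parallel/p .$$

The seven variables $\beta$, together with $s$, are coordinates near infinity. In them,

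$$\dot\beta=O(s^2),\qquad \dot\sigma_0=1+O(s^2),\qquad \dot s=-s^2[p+O(s)], \tag{13}$$

with analytic remainders. It follows that $\beta$ converges along every orbit in $\mathcal P$. Nothing in this subsection used $m>0$.

### C. Non-vanishing cosmological constant

The Killing vector $\xi=\partial_u$ satisfies

$$\xi_\mu dx^\mu=-\Delta_\theta\,du-dr+\lambda(r^2+a^2)\varpi,\qquad k\cdot\xi=-1,$$

$$f_0\equiv-\xi\cdot\xi=1-\lambda(r^2+a^2\sin^2\theta).$$

Because $k\cdot\xi$ is constant, Cartan's formula gives

$$k^\nu\hat\nabla_\nu\xi_\mu=\tfrac12\partial_r\xi_\mu=-\lambda r\,k_\mu .$$

By (7), the background energy $\mathcal E=-\xi\cdot P$ thus obeys our second monotonicity law,

$$\boxed{\ \dot{\mathcal E}=-\lambda\,rU\kappa^2\ } \tag{14}$$

Wherever $f_0>0$, the vector $\xi$ is timelike for the *background*, even inside the ergoregion of $g$. There $\mathcal E\ge m\sqrt{f_0}$.

Fix $m>0$ and a compact range of $r\ge r_0$ on which $f_0>0$. The states in this range with $\mathcal E\le\mathcal E_0$ form a compact set modulo time translations. On it, $|\dot{\mathcal E}|$ has a positive lower bound. Since $0<\mathcal E\le\mathcal E_0$, *an orbit can spend only a finite proper time in such a set.*

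*The case $\lambda>0$.* By (H3), $f_0>0$ for $r\le r_c$, and $\mathcal E$ decreases. Every timelike orbit must therefore enter $r>r_c$, where (9) gives $\dot r\ge m\sqrt{-\Delta/\Sigma}>0$. Appendix A shows that it then reaches $r=\infty$ with finite limits of

$$\beta=(y^i,P_i,m),\qquad y^i=(u,\theta,\varphi).$$

It also shows that, with $s=1/r$ and $\sigma_0=-\ln s/(m\sqrt\lambda)$,

$$\dot\beta=O(s),\qquad \dot\sigma_0=1+O(s),\qquad \dot s=-s\left[m\sqrt\lambda+O(s)\right], \tag{15}$$

again with analytic remainders.

*The case $\lambda<0$.* Now $f_0\ge1$, and a bound on $\mathcal E$ also bounds $r$. Towards the future, $\mathcal E$ must therefore increase without bound. Towards the past, $\mathcal E$ decreases, so the orbit reaches $r=r_0$ in finite proper time. This completes the proof of (i).

### D. Ten conserved charges for $\lambda\ge0$

In both (13) and (15), the quantities $d\beta/ds$ and $(\dot\sigma_0-1)/\dot s$ are analytic at $s=0$. With $s$ as the parameter, infinity is a regular hypersurface that the orbits cross transversally. Define

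$$I=\lim_{\tau\to\infty}\beta,\qquad \sigma=\sigma_0+\int_\tau^\infty(\dot\sigma_0-1)\,d\tau'. \tag{16}$$

Near $s=0$, analytic dependence on initial data shows that $I$ and $\sigma$ are analytic and that $I$ is a submersion. Uniqueness of solutions shows that different orbits have different values of $I$. By construction,

$$\dot I=0,\qquad \dot\sigma=1 .$$

Every orbit in $\mathcal P$ reaches this neighborhood in finite time, so the flow extends $I$ and $\sigma$ analytically to all of $\mathcal P$. The map $(I,\sigma)$ is an injective local diffeomorphism, and hence a diffeomorphism onto an open set. A time translation shifts only $EY_\parallel-pY^0$ when $\lambda=0$, and only $u$ when $\lambda>0$.

The same construction with $U=0$ and $M=0$ gives a map $(\hat I,\hat\sigma)$ for background geodesics. We continue these geodesics in complete Minkowski or de Sitter space. Every value of $\hat I$ occurs, as one sees by integrating from $s=0$, and $\hat\sigma$ takes all real values on each geodesic. We may therefore define

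$$W=(\hat I,\hat\sigma)^{-1}\circ(I,\sigma). \tag{17}$$

This map intertwines the two flows and preserves $m$. Every step of its construction commutes with $\partial_u$ and $\partial_\varphi$.

Pull back the canonical symplectic form by $W$. The autoparallel flow is then generated by $\mathcal H=-m^2/2$. For each of the ten background Killing vectors $\zeta$, the charge

$$Q_\zeta=(\zeta\cdot P)\circ W$$

is conserved, and these charges obey the background isometry algebra. The pullbacks of $m$, $P_u$, $P_\varphi$ and Carter's constant $\mathcal Q+m^2a^2\cos^2\theta$ [1] are four stationary constants in involution. This proves (ii) and (iii) for $\lambda\ge0$.

For $\lambda=0$, the translation charges are the $P_\alpha$ themselves. In the new bracket they do commute.

### E. Seven constants for $\lambda<0$

Each orbit crosses $r=r_0$ exactly once, and transversally. Let

$$I=(y^i,\pi_i,m),\qquad \pi_i=g_{i\nu}\dot x^\nu,$$

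be its data at the crossing, and let $\sigma$ be the proper time elapsed since then.

The mass shell of $g$ is (8) with $\Delta_0\to\Delta$ and $P_i\to\pi_i$. Since $\Delta\le0$ at $r_0$, it has at most one positive root $\kappa$, and that root is simple. The data $I$ are therefore coordinates on the crossing hypersurface, and $(I,\sigma)$ is an analytic diffeomorphism of $\mathcal P$ onto an open set. Time translations shift only $u$.

For the symplectic form $d\pi_i\wedge dy^i+d\mathcal H\wedge d\sigma$, the function $\mathcal H$ generates the flow. The stationary constants $m$, $\pi_u$, $\pi_\varphi$ and $\mathcal Q(\pi)$ are in involution. This completes the proof of the main result.

### F. Orbits in closed form

From now on we take $\lambda=0$ and $U=Mr/\Sigma$. Then (12) gives, for $0<\chi<\pi$,

$$U\kappa=-M\,\frac{\varepsilon-\cos\chi}{\sin\chi}\,\dot\chi. \tag{18}$$

The equations $\dot T=E+U\kappa$ and $\dot x_\parallel=p+U\kappa\cos\chi$ can now be integrated for any spin:

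$$T+M\left[\varepsilon\ln\tan\tfrac\chi2-\ln\sin\chi\right]=E\tau+C_0, \tag{19}$$

$$x_\parallel+M\left[\varepsilon\ln\sin\chi-\ln\tan\tfrac\chi2-\cos\chi\right]=p\tau+C_1. \tag{20}$$

The combination $B=EC_1-pC_0$ does not contain $\tau$. It is a fifth elementary constant of motion in the Kerr geometry.

*Equatorial Kerr orbits.* For $\theta=\pi/2$ and $\mathbf P=p\hat{\mathbf x}$, Eq. (11) gives $\dot\varphi=-p\sin\varphi/r$. The transverse Cartesian coordinate is $y=r\sin\varphi-a\cos\varphi$, and

$$\dot y=U\kappa\sin\varphi=-M(\varepsilon-\cos\varphi)\dot\varphi .$$

For $|\varphi|<\pi$ the orbit is therefore

$$\boxed{\ r\sin\varphi-a\cos\varphi+M(\varepsilon\varphi-\sin\varphi)=b\ } \tag{21}$$

with constant $b$. Equations (19) and (20) then give $\tau$ and $T$ as functions of $\varphi$.

*Schwarzschild orbits.* For $a=0$ every orbit is planar, so (21) is the general non-radial solution. Equivalently,

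$$\mathbf J=\mathbf x\times\mathbf P+M(E\chi-p\sin\chi)\,\frac{\mathbf n\times\mathbf P}{|\mathbf n\times\mathbf P|} \tag{22}$$

is conserved. As $\mathbf J\perp\mathbf P$, the quantities $P^\alpha$, $\mathbf J$ and $B$ give all seven constants in elementary form.

Let $b=|\mathbf J|/p>0$, and follow the orbit backwards, so that $\chi$ increases towards $\pi$. There are three cases.

* If $b>\pi M\varepsilon$, the orbit comes from infinity. It stays outside the horizon, because $(r-2M)\sin\chi>M\varepsilon(\pi-\chi)-M\sin\chi\ge0$. Its deflection angle is exactly zero, and its impact parameter grows by exactly $\pi M\varepsilon$.
* If $b=\pi M\varepsilon$, it comes asymptotically from rest at $r_\star=M(1+\varepsilon)$.
* If $b<\pi M\varepsilon$, it comes out of the horizon.

The radius $r_\star$ appears in Ref. [6] as a turning point of radial infall. By Sec. IV B it is an equilibrium, approached only as $\tau\to\infty$. In the time-reversed solution, the three cases give the capture cross section $\pi^3M^2/v^2$ for asymptotic speed $v=1/\varepsilon$.

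### G. Rotation obstructs a solution by quadratures

Consider the Kerr orbits with $\mathbf P=p\hat{\mathbf z}$, for which $\chi=\theta$. Equation (11) gives

$$\Sigma\dot\theta=-pr\sin\theta,\qquad \Sigma\dot r=p\left[(r^2+a^2)\cos\theta+Mr(\varepsilon-\cos\theta)\right].$$

Set $\varrho=r\sin\theta$, and let a prime denote $-(\Sigma/p)\,d/d\tau$. Then

$$\theta'=\varrho,\qquad \varrho'=-M(\varepsilon-\cos\theta)\varrho-a^2\sin\theta\cos\theta, \tag{23}$$

which is a damped pendulum.

A function is *Liouvillian* if it is built from rational functions by finitely many algebraic operations, exponentials and quadratures. We claim that

> for $0<|a|\le M$ and every $\varepsilon\ge1$, the system (23) has no non-constant Liouvillian first integral in $(e^{i\theta},\varrho)$.

We use the theorem of Singer [18], in the form given by Christopher [19]. If a planar polynomial vector field has a Liouvillian first integral, it has an integrating factor $e^{D/G}\prod_jF_j^{c_j}$. Here $D$, $G$ and the $F_j$ are polynomials, the $c_j$ are complex numbers, and the irreducible factors of $G$ and of the $F_j$ define invariant algebraic curves. The same strategy has been applied to polynomial Liénard equations [20].

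Let $X$ be the vector field (23), and put $z=e^{i\theta}$. Then $z^2X$ is polynomial with coprime components. There are two equilibria at $\varrho=0$, $z=\pm i$. At both, the eigenvalues of $X$ solve $\mu^2+M\varepsilon\mu-a^2=0$. Since $0<a^2<2M^2\varepsilon^2$,

$$-2M\varepsilon<\mu_-<-M\varepsilon,\qquad \mu_+>0,\qquad \mu_++\mu_-=-M\varepsilon. \tag{24}$$

We first show that there is no invariant algebraic curve other than $z=0$. Suppose that $F\in\mathbb C[z^{\pm1},\varrho]$ is irreducible, of degree $d$ in $\varrho$, and that $XF=KF$ with $K\in\mathbb C[z^{\pm1},\varrho]$.

*Step 1: the cofactor.* Comparing degrees in $\varrho$ gives $K=K_1(z)\varrho+K_0(z)$. The leading coefficient of $F$ satisfies $\partial_\theta F_d=K_1F_d$. It thus has no zeros for $z\neq0$ and is a monomial. Dividing by it, we may take $F_d=1$, $K_1=0$ and $d\ge1$. The coefficient of $\varrho^d$ then gives

$$K=\partial_\theta F_{d-1}-d\,M(\varepsilon-\cos\theta).$$

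The constant Fourier coefficient of $K$ is therefore $-dM\varepsilon$.

Give $\varrho$ weight 1, and give $z$ either weight $1$ or weight $-1$. In both cases $X$ raises the top weight by at most one. So $K$ contains only the powers $z^{-1}$, $1$ and $z$, and

$$K(i)+K(-i)=-2dM\varepsilon. \tag{25}$$

*Step 2: the saddles.* At an equilibrium with negative eigenvalue ratio there are exactly two analytic invariant branches, and they are smooth and transverse [21]. The germ of $F$ is reduced, so it contains each branch at most once. Each branch it contains contributes one of the two eigenvalues to $K$, and a non-vanishing factor contributes zero. Hence

$$K(\pm i)\in\{0,\ \mu_+,\ \mu_-,\ \mu_++\mu_-\}.$$

All these numbers exceed $-2M\varepsilon$, so (25) forces $d=1$. The curve is then smooth, which excludes the value $\mu_++\mu_-$. By (24), $2\mu_-<-2M\varepsilon$, while every other sum of two remaining values exceeds $-2M\varepsilon$. This contradicts (25), so no such $F$ exists.

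*Step 3: the integrating factor.* An integrating factor of the Singer–Christopher form would now be holomorphic and non-zero near $z=i$, $\varrho=0$. The divergence of the vector field would then have to vanish at this equilibrium. But the trace of the linearization of $X$ is $-M\varepsilon\ne0$. This proves the claim.

Among the asymptotically flat black holes (4), the orbit equations are thus solvable by quadratures for all $P^\alpha$ if and only if $a=0$. In particular, four commuting autoparallel Killing vectors do not suffice for such a solution.

## V. Summary and conclusions

We have extended the integrability of autoparallels from static, spherically symmetric, curvature-free geometries to the Kerr–(anti-)de Sitter black holes with torsion and to the off-shell class (H1)–(H3). The monotonicity laws (12) and (14) exclude all bound timelike orbits except those that come to rest. They lead to seven global analytic constants of motion and, for $\lambda\ge0$, to the full Poincaré or de Sitter algebra of charges. The Schwarzschild problem and the equatorial Kerr problem have elementary solutions, while the general Kerr problem has no solution by quadratures.

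Our results have three limitations. We have not treated null autoparallels for $\lambda\ne0$, where the compactness argument of Sec. IV C fails. The additional constants are in general defined by the convergent limits (16) or by horizon data; Sec. IV G shows that for Kerr they cannot all be Liouvillian. Finally, our symplectic form is built from the flow and is not the canonical one, so we make no claim about a local action principle. That problem has recently been studied for torsion-free connections [22, 23].

## Appendix A: Asymptotics for $\lambda>0$

Regular charts on the sphere are understood near the poles. Constants $C$ may depend on the orbit, but not on $r$.

*Finite radii.* For $r>r_c$ the covector $dr$ is timelike for $g$. On a compact range of $r$, causal curves therefore have bounded $dy^i/dr$. Parallel transport is then a linear equation with bounded coefficients, so $P$ stays finite and the orbit reaches every finite radius.

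*Bounded momenta.* Let $r\ge2/\sqrt\lambda$, so that $-\Delta\ge-\Delta_0\ge r^4/C$. With $\mathcal H=\frac12\hat g^{\mu\nu}P_\mu P_\nu$, Eq. (7) gives

$$\dot y^i=P^i,\qquad \dot P_i=-\partial_i\mathcal H+\tfrac12U\kappa\left(\partial_r\hat g_{ij}+\partial_ik_j-\partial_jk_i\right)P^j. \tag{A1}$$

The components $\hat g_{ij}$ are quadratic polynomials in $r$, and the $k_i$ do not depend on $r$. The bracket is therefore $O(r)$.

Consider

$$N=1+P_u^2+\mathcal Q+m^2a^2\cos^2\theta .$$

This function is independent of $r$ and is comparable to $1+\sum_iP_i^2$. It is conserved along background geodesics, so only the last term of (A1) changes it. From (8) and (9),

$$\kappa\le\frac{C\sqrt N}{r},\qquad |P^j|\le C\left(\kappa+\frac{\sqrt N}{r^2}\right)\le\frac{C\sqrt N}{r},\qquad \frac{\kappa}{\dot r}\le\frac{2\Sigma}{|\Delta|}\le\frac C{r^2}.$$

Since $U=O(1/r)$, it follows that $|dN/dr|\le CN/r^3$. Hence $N$ and the $P_i$ are bounded.

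*Analyticity.* Put $s=1/r$ and $\kappa=sq$. Multiplying (8) by $s^2$ gives

$$(s^4\Delta_0)\,q^2+2s\,(s^2S)\,q+s^2\mathcal Q+m^2s^2\Sigma=0 .$$

The coefficients are analytic at $s=0$, where the equation becomes $\lambda q^2=m^2$. The positive root is simple, so $q$ is analytic in $(\beta,s)$ with $q=m/\sqrt\lambda+O(s)$.

Equation (9) now gives $\dot s=-s[m\sqrt\lambda+O(s)]$. Equation (A1) gives $\dot y^i=O(s)$ and $\dot P_i=O(s^2)$. All remainders are analytic and independent of $u$, which proves (15). As the $P_i$ are bounded, so is $d\beta/ds$, and $\beta$ converges as $s\to0$.
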